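\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\e}{\mathfrak{e}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\emax}{\mathfrak{e}_{\max}}
\newcommand{\Npp}{N_{\mathrm{pp}}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The Pure Point Spectrum of Lattice Schr\"odinger Operators under Optimal Decay Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Schr\"odinger operators $H(\e,V)$ on $\mathbb{Z}^d$ with a nearest-neighbour dispersion $\e$. In every dimension, a regular energy inside the band is not an eigenvalue if $|x||V(x)|$ is small at infinity, and a critical energy inside the band is not an eigenvalue if $|x|^2|V(x)|$ is small at infinity. Both exponents are optimal. For $d\ge3$ this yields the variational principle of Bach, de Siqueira Pedra and Lakaev for the total number of eigenvalues, with the decay $|x|^{-2(d+3)}$ relaxed to $|x|^{-2}$. It also yields a Cwikel--Lieb--Rozenblum bound on that number. We show by an example that the principle is false for general Morse dispersions. The proof combines a Carleman estimate valid at hyperbolic thresholds with a comparison argument for exponential decay rates.\\[0.9ex]
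\textit{Key words.} discrete Schr\"odinger operators; embedded eigenvalues; Carleman estimates.\\[0.5ex]
\textit{2020 Mathematics Subject Classification.} 47B39; 81Q10.
\end{abstract}

\section{Introduction}

Let $\Gamma\doteq\mathbb{Z}^d$ and $\Gamma^*\doteq(\R/2\pi\mathbb{Z})^d$. A \textit{dispersion} is a smooth function $\e:\Gamma^*\to\R$ with range $[0,\emax]$. Its critical values form the set $\mathrm{Thr}(\e)$ of \textit{thresholds}. We write $h(\e)$ for the Fourier multiplier on $\ell^2(\Gamma)$ with symbol $\e$, where $\mathrm{e}^{in\cdot p}$ is the symbol of $\psi\mapsto\psi(\cdot+n)$. For a bounded potential $V$ we set
\[
H(\e,V)\doteq h(\e)+V .
\]
Potentials are real unless stated otherwise. We call $\e$ a \textit{nearest-neighbour dispersion} if
\begin{equation}\label{nn}
\e(p)=\sum_{j=1}^d t_j\big(1-\cos(p_j-p^0_j)\big),\qquad t_j>0,\quad p^0\in\Gamma^* .
\end{equation}
The choice $t_j=2$, $p^0=0$ gives the discrete Laplacian, $h(\e_{\mathrm{Lapl}})=-\Delta$. The choice $t_j=4\cos(K_j/2)$, $p^0=K/2$ gives the effective dispersion of two particles with total quasi-momentum $K\in(-\pi,\pi)^d$.

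We want to bound $\Npp[\e,V]$, the number of all eigenvalues of $H(\e,V)$, counted with multiplicity and including those in $[0,\emax]$. Put $V^{(z)}\doteq V(z+\cdot)$ and $\jx\doteq(1+|x|^2)^{1/2}$. For $d\ge3$, and for dispersions such that $\e$ and $|\nabla\e|^2$ are Morse functions, Bach, de Siqueira Pedra and Lakaev \cite[Theorem 4.2]{BSL} state that
\begin{equation}\label{old}
\Npp[\e,V]\le\inf\big\{|\supp V'|\ \big|\ z\in\Gamma,\ \Phi_{2,3}(V^{(z)}-V')<c(\e)\big\},
\end{equation}
where $\Phi_{2,3}(W)\doteq(\sum_x|W(x)|^{1/2}(1+|x|)^3)^2$. For a power law, finiteness of $\Phi_{2,3}$ means decay faster than $|x|^{-2(d+3)}$.

Tadano and Taira \cite{TT} pointed out a gap in the proof of (\ref{old}): the virial identity holds for each eigenvector, but not for sums of eigenvectors with different eigenvalues. They treated the Laplacian with $\jx^2|V-V'|$ uniformly small. In that case they showed that $|\supp V'|$ bounds the multiplicity of each eigenvalue, and also the number of eigenvalues outside the open band $(0,\emax)$. This does not bound the number of eigenvalues inside the band. In fact the gap cannot be closed in general. Lemma \ref{counter} shows that (\ref{old}) \textit{fails} for some dispersions of range two that are arbitrarily close to $\e_{\mathrm{Lapl}}$.

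In $\R^d$, Kato's theorem \cite{Kato} excludes positive eigenvalues if $V=o(|x|^{-1})$. On the lattice the one-dimensional problem is well understood; see \cite{CLL} and its references. For the Laplacian in higher dimensions, eigenvalues inside the band were excluded for finitely supported potentials by Isozaki and Morioka \cite{IM}, and for exponentially decaying ones by Ando, Isozaki and Morioka \cite{AIM}; see also \cite{LMT}. Mandich \cite{Man} proved sub-exponential decay of eigenfunctions at regular energies. The closest work is that of Ganguly and Liu \cite{GL} on $\mathbb{Z}^2$. They exclude regular energies if $V=O(|x|^{-1-\varepsilon})$ and the centre of the band if $V=O(|x|^{-2-\varepsilon})$, and they give examples with $\varepsilon=0$. For $d\ge3$ we know of no earlier absence theorem for general power-decaying potentials without a global smallness condition.

Let $\e$ be a nearest-neighbour dispersion, $d\ge1$, and $E\in(0,\emax)$. Set
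\begin{equation}\label{nu}
\nu\doteq1\ \text{ if }E\notin\mathrm{Thr}(\e),\qquad \nu\doteq2\ \text{ if }E\in\mathrm{Thr}(\e).
\end{equation}
We prove in Theorem \ref{absence} that, for some $c(\e,E)>0$,
\begin{equation}\label{new1}
\limsup_{|x|\to\infty}|x|^{\nu}|V(x)|<c(\e,E)\quad\Longrightarrow\quad E\text{ is not an eigenvalue of }H(\e,V).
\end{equation}
The smallness condition cannot be dropped (Lemma \ref{examples}). Thus Kato's theorem holds at regular energies on $\mathbb{Z}^d$ for every $d$. For $d=2$, (\ref{new1}) removes the loss of $\varepsilon$ in \cite{GL}.

For $d\ge3$ we deduce our main bound, Theorem \ref{main}:
\begin{equation}\label{new2}
\Npp[\e,V]\le\inf\Big\{|\supp V'|\ \Big|\ z\in\Gamma,\ \sup_x\jx^2|V^{(z)}(x)-V'(x)|\le c(\e)\Big\}.
\end{equation}
Since $\sup_x\jx^2|W(x)|\le\Phi_{2,3}(W)$, this implies (\ref{old}) for the dispersions (\ref{nn}). The exponent $2$ in (\ref{new2}) cannot be lowered. Moreover, if $V=o(|x|^{-2})$, then
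\begin{equation}\label{new3}
\Npp[\e,V]\le C(\e)\sum_{x\in\Gamma}\min\{1,|V(x)|\}^{d/2}.
\end{equation}
For $|V|\le\jx^{-\beta}$ this gives the exact order $\Npp[\e,\lambda V]=O(\lambda^{d/\beta})$ for all $\beta>2$. The order stated in \cite{BSL} is $\lambda^{d/(\beta-2(d+3))}$, for $\beta>2(d+3)$. We do not determine the best constants.

To prove (\ref{new1}) we show that an eigenfunction decays polynomially, then exponentially, and then vanishes. This scheme goes back to Froese and Herbst \cite{FH}, and it is carried out on $\mathbb{Z}^2$ with discrete Carleman estimates in \cite{GL}. Two steps require new arguments. The first is exponential decay at hyperbolic thresholds, where the leading term of the commutator degenerates; we recover positivity from an uncertainty principle. The second is the last step, because radial weights degenerate at certain finite decay rates (see \cite{GL}, and \cite{HS} in the continuum). We measure decay in the norm $|x|+\sum_j|x_j|$ instead. Its corners allow us to use a local weight that never degenerates.

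The paper is arranged as follows.
\begin{itemize}
\item Section \ref{general} treats the eigenvalues outside the open band and contains the counterexample and the optimality examples.
\item Section \ref{estimates} states three weighted estimates and applies them to eigenfunctions.
\item Section \ref{bound} proves (\ref{new1})--(\ref{new3}).
\item The Appendix (Section \ref{appendix}) proves the three weighted estimates.
\end{itemize}

\section{The Spectrum of $H(\e,V)$ -- General Facts and Examples}\label{general}

Except in Lemma \ref{counter}, $\e$ is of the form (\ref{nn}). Conjugating with $\mathrm{e}^{ip^0\cdot x}$, we may assume $p^0=0$. We abbreviate
\[
c_j\doteq\cos p_j,\qquad \sigma_j\doteq\sin p_j,\qquad \tau\doteq\sum_jt_j=\emax/2 .
\]
Functions of $p$ are identified with their Fourier multipliers, and $e_j$ are the unit vectors of $\Gamma$. For $E\in(0,\emax)$, the equation $H(\e,V)\psi=E\psi$ reads
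\begin{equation}\label{eq}
\f\psi=V\psi,\qquad \f\doteq E-\e=\sum_jt_jc_j-\mu,\qquad \mu\doteq\tau-E\in(-\tau,\tau).
\end{equation}

We use two known inequalities for $d\ge3$; see Rozenblum and Solomyak \cite{RS}. The Hardy inequality states that $\jx^{-2}\le C_d(-\Delta)$. The Cwikel--Lieb--Rozenblum (CLR) inequality states that, for $0\le W\in\ell^{d/2}(\Gamma)$, the operator $-\Delta-W$ has at most $C_d\sum_xW(x)^{d/2}$ negative eigenvalues. Both carry over to $h(\e)\ge\frac12(\min_jt_j)(-\Delta)$.

Let $N_{\mathrm{out}}$ be the number of eigenvalues of $H(\e,V)$ that do not lie in $(0,\emax)$. The next lemma is standard. For the Laplacian, part (i) is in \cite{TT}.

\begin{lemma}[Eigenvalues Outside the Open Band]\label{outside}
Let $d\ge3$. There are $c_0(\e),C(\e)>0$ such that, for all $V$ vanishing at infinity:
\begin{enumerate}
\item[(i)] If $|V-V'|\le c_0(\e)\jx^{-2}$, then $N_{\mathrm{out}}\le|\supp V'|$.
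\item[(ii)] $\#\{x:|V(x)|>\emax\}\le N_{\mathrm{out}}\le C(\e)\sum_x\min\{1,|V(x)|\}^{d/2}$.
\end{enumerate}
\end{lemma}

\noindent\textit{Proof.} Let $X(V)$ be the spectral subspace of $H(\e,V)$ for $(-\infty,0]$. The essential spectrum is $[0,\emax]$, and conjugation with $(-1)^{x_1+\dots+x_d}$ turns $\emax-H(\e,V)$ into $H(\e,-V)$. Hence $N_{\mathrm{out}}=\dim X(V)+\dim X(-V)$.

(i) Choose $c_0$ with $h(\e)\ge2c_0\jx^{-2}$. If $\psi\in X(V)$ vanishes on $\{V'<0\}$, then $0\ge\langle\psi|H(\e,V)\psi\rangle\ge c_0\|\jx^{-1}\psi\|^2$, so $\psi=0$. Thus $\dim X(V)\le\#\{V'<0\}$. Add the same bound for $-V$.

(ii) The form of $H(\e,V)$ is negative on functions supported in $\{V<-\emax\}$. Together with the same fact for $-V$, this gives the lower bound. Next let $W\doteq|V|\mathbf 1_{|V|\le1}$. If $0\ne\psi\in X(V)$ vanishes on $\{|V|>1\}$, then $\langle\psi|(h(\e)-2W)\psi\rangle\le-\langle\psi|h(\e)\psi\rangle<0$. The CLR inequality gives the upper bound.\hfill$\square$\smallskip

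The following example rests on a factorization of $\e-E$. The same mechanism produces Shipman's embedded eigenvalues \cite{Sh}.

\begin{lemma}[Failure of (\ref{old}) for General Dispersions]\label{counter}
Let $a\doteq-2\sum_j\cos p_j$ and $\e_\varepsilon\doteq E_\varepsilon+a+\varepsilon a^2$, where $E_\varepsilon\doteq2d-4d^2\varepsilon$. For small $\varepsilon>0$, the functions $\e_\varepsilon$ and $|\nabla\e_\varepsilon|^2$ are Morse functions, and there is a potential $V$ with
\[
|\supp V|=2d,\qquad \Npp[\e_\varepsilon,V]\ge2d+1 .
\]
\end{lemma}

\noindent\textit{Proof.} For small $\varepsilon$ the range of $\e_\varepsilon$ is $[0,4d]$. Both Morse properties hold at $\varepsilon=0$ and are stable under small smooth perturbations.

Let $S\doteq\{x:|x|=1\}$ and $\psi\doteq(1+\varepsilon h(a))^{-1}\delta_0\in\ell^2(\Gamma)$. By symmetry and the Neumann series, $\psi$ takes a single value $\psi_S=\varepsilon+O(\varepsilon^3)$ on $S$. Moreover,
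\[
(h(\e_\varepsilon)-E_\varepsilon)\psi=h(a)\delta_0=-\mathbf 1_S .
\]
So $E_\varepsilon\in(0,4d)$ is an eigenvalue of $H(\e_\varepsilon,V)$ for $V\doteq\psi_S^{-1}\mathbf 1_S$. For small $\varepsilon$ we have $\psi_S^{-1}>4d$, and the min-max principle gives $2d$ further eigenvalues above $4d$.\hfill$\square$\smallskip

Taking $V'=V$ and $z=0$, this contradicts (\ref{old}). It also shows that (\ref{new1}) does not extend to all Morse dispersions. The next examples are of von Neumann--Wigner type \cite{vNW}. For $d=2$, see \cite{GL}.

\begin{lemma}[Optimality of the Exponents]\label{examples}
For every $E\in(0,\emax)$ there is a real potential with $|V|\le C\jx^{-\nu}$ such that $E$ is an eigenvalue of $H(\e,V)$.
\end{lemma}

\noindent\textit{Proof.} It suffices to find a real $0\ne\psi\in\ell^2(\Gamma)$ with $|\f\psi|\le C\jx^{-\nu}|\psi|$. We then put $V\doteq\f\psi/\psi$ where $\psi\neq0$, and $V\doteq0$ elsewhere.

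If $E=\e(p^*)$ with $p^*\in\{0,\pi\}^d$, take $\psi\doteq\mathrm{e}^{ip^*\cdot x}\jx^{-d}$. Then $\f\psi$ involves only second differences of $\jx^{-d}$, and the bound follows.

Otherwise choose $k\in(0,\pi)$ with $\cos k=\mu/\tau$. Let $u(n)\doteq\cos(k(n-\frac12))$ and $U(x)\doteq\prod_ju(x_j)$, so that $\f U=0$. Define $G:\mathbb{Z}\to\R$ by $G(0)=0$ and
\[
G(n+1)-G(n)=u(n)^2u(n+1)^2=\tfrac14(\cos k+\cos2kn)^2 .
\]
This sequence has positive mean. Hence $g(x)\doteq(1+\sum_jG(x_j)^2)^{-d/2}$ is comparable to $\jx^{-d}$, and $|g(x\pm e_j)-g(x)|\le C|u(x_j)|g(x)/\jx$. For $\psi\doteq Ug$ we obtain
\[
|\f\psi(x)|=\Big|\sum_{j,\pm}\frac{t_j}2\,U(x\pm e_j)\big(g(x\pm e_j)-g(x)\big)\Big|\le C\jx^{-1}|\psi(x)| .
\]
\hfill$\square$

\section{Weighted Estimates}\label{estimates}

Fix $d\ge1$ and $E\in(0,\emax)$, and let $\nu$ and $\f$ be as in (\ref{nu}) and (\ref{eq}). In this section $V$ may be complex. The first estimate is a division lemma in the spirit of Agmon \cite{Ag}.

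\begin{lemma}[Polynomial Weights]\label{division}
For $m\in\mathbb{N}$ there is $C_m<\infty$ such that, for all $N\ge1$ and $\psi\in\ell^2(\Gamma)$ with $\jx^\nu\f\psi\in\ell^2(\Gamma)$,
\[
\|w\psi\|\le C_m\|\jx^\nu w\,\f\psi\|,\qquad w\doteq\min\{\jx,N\}^m .
\]
\end{lemma}

For the second estimate we use the radius $r\doteq(\sum_jx_j^2/t_j)^{1/2}$ and the weights
\begin{equation}\label{weight}
\phi\doteq m\log\Big(1+\frac{\alpha r}m\Big)-\frac3\varepsilon\log\Big(1+\Big(\frac rN\Big)^{\varepsilon}\Big),\qquad \gamma\doteq\frac r{\partial_r\phi}.
\end{equation}
The first term of $\phi$ is the usual interpolation between polynomial and exponential weights; compare \cite{FH}. The second term is a regularization.

\begin{lemma}[Carleman Estimate at Infinity]\label{carleman}
There are $\alpha,\varepsilon\in(0,1]$, $\Lambda\in\mathbb{N}$ and $C_*<\infty$, depending only on $\e$ and $E$, with the following property. For all $m\ge\Lambda$ and $N\ge1$ we have $1\le\gamma\le r^2$ on $\{r\ge\Lambda/(2\alpha)\}$, and
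\begin{equation}\label{carl}
\|\gamma^{(1-\nu)/2}\mathrm{e}^{\phi}\psi\|\le C_*\|\gamma^{1/2}\mathrm{e}^{\phi}\f\psi\|
\end{equation}
for all $\psi$ with finite support in $\{r\ge\Lambda/\alpha\}$.
\end{lemma}

\begin{corollary}[Exponential Decay]\label{expdecay}
There is $c(\e,E)>0$ such that, if $\limsup_{|x|\to\infty}|x|^\nu|V(x)|<c(\e,E)$, then every solution $\psi\in\ell^2(\Gamma)$ of (\ref{eq}) decays exponentially.
\end{corollary}

\noindent\textit{Proof.} Choose $c(\e,E)$ so small that the hypothesis implies
\[
C_\Lambda\jx^\nu|V|\le\tfrac12\quad\text{and}\quad C_*r^\nu|V|\le\tfrac12\qquad\text{for }r\ge r_1,
\]
with some $r_1\ge\Lambda/\alpha$ that may depend on $V$. Lemma \ref{division} with $m=\Lambda$ gives $\|w\psi\|\le\frac12\|w\psi\|+C$, with $C$ independent of $N$. Letting $N\to\infty$, we get $\jx^\Lambda\psi\in\ell^2(\Gamma)$.

Let $\psi_1\doteq\mathbf 1_{r\ge r_1}\psi$. Then $\f\psi_1=V\psi_1+g$, where $g$ is supported near $\{r=r_1\}$. Suppose that $\jx^{m-2}\psi\in\ell^2(\Gamma)$ for some integer $m\ge\Lambda$. For each $N$ we have $\gamma^{1/2}\mathrm{e}^\phi=O(r^{m-2})$, so (\ref{carl}) extends to $\psi_1$ by truncation. Since $C_*|V|\le\frac12\gamma^{-\nu/2}$ on $\supp\psi_1$, the term $V\psi_1$ can be absorbed. Using $\gamma\le r^2$ and $\phi\le\alpha r$, we find
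\[
\|r^{-1}\mathrm{e}^\phi\psi_1\|\le\|\gamma^{(1-\nu)/2}\mathrm{e}^\phi\psi_1\|\le2C_*\|r\,\mathrm{e}^{\alpha r}g\| .
\]
The right side is independent of $m$ and $N$. As $N\to\infty$, Fatou's lemma gives the same bound for $\|r^{-1}(1+\alpha r/m)^m\psi_1\|$. In particular $\jx^{m-1}\psi\in\ell^2(\Gamma)$. By induction the bound holds for all $m\ge\Lambda$, and $m\to\infty$ yields $r^{-1}\mathrm{e}^{\alpha r}\psi_1\in\ell^2(\Gamma)$.\hfill$\square$\smallskip

The third estimate is the lattice form of the classical Carleman estimate under H\"ormander's bracket condition \cite[Chapter 28]{Hor}; compare also \cite{GL}.

\begin{lemma}[Local Carleman Estimate]\label{local}
Let $\varphi$ be real and smooth near $y_0\in\R^d$. Put $\vartheta\doteq\nabla\varphi(y_0)$ and $\xi_j(p)\doteq t_j\sinh(\vartheta_j+ip_j)$. Assume that $\sum_{j,k}\partial_j\partial_k\varphi(y_0)\,\xi_j\overline{\xi_k}>0$ on
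\[
\Sigma\doteq\Big\{p\in\Gamma^*\ \Big|\ \sum_jt_j\cosh(\vartheta_j+ip_j)=\mu\Big\}.
\]
Then there are $\eta\in(0,\frac12)$ and $C<\infty$ such that, with $\phi_L(x)\doteq L\varphi(x/L)$,
\[
\|\mathrm{e}^{\phi_L}\psi\|\le CL^{1/2}\|\mathrm{e}^{\phi_L}\f\psi\|
\]
for all large $L$ and all $\psi$ supported in $B_L\doteq\{x:|x-Ly_0|\le\eta L\}$.
\end{lemma}

The following observation is what makes the nearest-neighbour case special.

\begin{lemma}\label{geometry}
Let $\vartheta_j>0$ and $y_j\ge0$ for all $j$, and let $\xi$ and $\Sigma$ be defined as above. Then $\xi(p)\notin\mathbb{C}y$ for all $p\in\Sigma$.
\end{lemma}

\noindent\textit{Proof.} Suppose that $p\in\Sigma$ and $\zeta\in\mathbb{C}$ satisfy
\[
t_j(\sinh\vartheta_j\cos p_j+i\cosh\vartheta_j\sin p_j)=\zeta y_j\qquad\text{for all }j .
\]
The left side never vanishes, so all $y_j>0$. Hence every $\cos p_j$ has the sign of $\mathrm{Re}\,\zeta$, and every $\sin p_j$ has the sign of $\mathrm{Im}\,\zeta$. The imaginary part of the equation for $\Sigma$ is $\sum_jt_j\sinh\vartheta_j\sin p_j=0$. It forces $\sin p_j=0$ for all $j$. So the numbers $\cos p_j$ all equal $1$ or all equal $-1$. The real part now gives $|\mu|=\sum_jt_j\cosh\vartheta_j>\tau$, a contradiction.\hfill$\square$

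\begin{theorem}[No Exponentially Decaying Solutions]\label{noexp}
If $V=o(|x|^{-1/2})$, then every exponentially decaying solution $\psi$ of (\ref{eq}) is zero.
\end{theorem}

\noindent\textit{Proof.} Let $\rho(x)\doteq|x|+\sum_j|x_j|$ and
\[
\beta\doteq\liminf_{|x|\to\infty}\frac{-\log|\psi(x)|}{\rho(x)}\in(0,\infty].
\]
If $\beta=\infty$, a standard argument applies. Put $M_n\doteq\sup_{x_1=n}|\psi(x)|$. Solving (\ref{eq}) for $\psi(x-e_1)$ gives $M_{n-1}+M_n\le C(M_n+M_{n+1})$ for all $n\in\mathbb{Z}$. As $M_n$ decays faster than any exponential, iteration gives $\psi=0$.

Suppose now that $\beta<\infty$. Then
\begin{equation}\label{upper}
|\psi(x)|\le\exp\big(-\beta\rho(x)+o(|x|)\big),
\end{equation}
and there are points $x^{(n)}$ with $L_n\doteq|x^{(n)}|\to\infty$ and
\begin{equation}\label{lower}
|\psi(x^{(n)})|=\exp\big(-\beta\rho(x^{(n)})+o(L_n)\big).
\end{equation}
Passing to a subsequence, we may assume that $x^{(n)}/L_n\to y_0$, where $|y_0|=1$. Coordinate reflections preserve $\f$, $\rho$ and the hypothesis on $V$. So we may also assume $y_{0,j}\ge0$ for all $j$.

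We touch $\beta\rho$ from below at $y_0$, as in the theory of viscosity solutions. For $\delta>0$ let
\[
\varphi(y)\doteq\beta\Big(|y|+\sum_jy_j\Big)-\delta|y-y_0|^2 .
\]
This function is smooth away from $0$, and
\begin{equation}\label{touch}
\varphi(y)\le\beta\rho(y)-\delta|y-y_0|^2,\qquad\varphi(y_0)=\beta\rho(y_0).
\end{equation}
Its gradient at $y_0$ is $\vartheta_j=\beta(1+y_{0,j})$. This does not depend on $\delta$, and it is positive even when $y_{0,j}=0$. Furthermore,
\[
\sum_{j,k}\partial_j\partial_k\varphi(y_0)\,\xi_j\overline{\xi_k}=\beta\big(|\xi|^2-|y_0\cdot\xi|^2\big)-2\delta|\xi|^2 .
\]
By Lemma \ref{geometry} and the compactness of $\Sigma$, we can fix $\delta>0$ such that this is positive on $\Sigma$.

We apply Lemma \ref{local} to $\psi_L\doteq\mathbf 1_{B_L}\psi$. We have $\f\psi_L=V\psi_L+g_L$, where $g_L\doteq[\f,\mathbf 1_{B_L}]\psi$ is supported within distance $1$ of the boundary sphere of $B_L$. By (\ref{upper}) and (\ref{touch}), $\|\mathrm{e}^{\phi_L}g_L\|\le\exp(-\delta\eta^2L+o(L))$. On $B_L$ we have $V=o(L^{-1/2})$, so the term $V\psi_L$ is absorbed for large $L$. Therefore
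\[
\|\mathrm{e}^{\phi_L}\psi_L\|\le\exp\big(-\delta\eta^2L+o(L)\big).
\]
On the other hand, $x^{(n)}\in B_{L_n}$ for large $n$. By (\ref{lower}) and (\ref{touch}), the modulus of $\mathrm{e}^{\phi_{L_n}}\psi_{L_n}$ at $x^{(n)}$ is $\exp(o(L_n))$. This is a contradiction.\hfill$\square$

\section{Bound on $\Npp[\e,V]$}\label{bound}

Combining Corollary \ref{expdecay} with Theorem \ref{noexp}, we obtain:

\begin{theorem}[Absence of Embedded Eigenvalues, $d\ge1$]\label{absence}
Let $\e$ be a nearest-neighbour dispersion and $E\in(0,\emax)$. Let $\nu=2$ if $E\in\mathrm{Thr}(\e)$, and $\nu=1$ otherwise. There is $c(\e,E)>0$ such that $E$ is not an eigenvalue of $H(\e,V)$ for any $V:\Gamma\to\mathbb{C}$ with
\[
\limsup_{|x|\to\infty}|x|^\nu|V(x)|<c(\e,E).
\]
\end{theorem}

Since there are only finitely many thresholds, one constant serves the whole band on the scale $|x|^{-2}$. This gives the main bound.

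\begin{theorem}[{Bound on $\Npp[\e,V]$, $d\ge3$}]\label{main}
Let $d\ge3$ and let $\e$ be a nearest-neighbour dispersion. There are $c(\e),C(\e)>0$ such that, for every bounded real potential $V$:
\begin{enumerate}
\item[(i)] The variational principle (\ref{new2}) holds. Equivalently,
\[
\Npp[\e,V]\le\inf_{z\in\Gamma}\#\big\{x\in\Gamma\ \big|\ |V(x)|>c(\e)\langle x-z\rangle^{-2}\big\}.
\]
\item[(ii)] If $\limsup_{|x|\to\infty}|x|^2|V(x)|\le c(\e)$, then $H(\e,V)$ has no eigenvalue in $(0,\emax)$, and (\ref{new3}) holds.
\end{enumerate}
\end{theorem}

\noindent\textit{Proof.} Choose $c(\e)>0$ smaller than $c_0(\e)$ and smaller than $c(\e,E)$ for all $E\in\mathrm{Thr}(\e)\cap(0,\emax)$. Under the hypothesis of (ii) we have $V=o(|x|^{-1})$, so Theorem \ref{absence} applies to every $E\in(0,\emax)$. Hence $\Npp[\e,V]=N_{\mathrm{out}}$, and (ii) follows from Lemma \ref{outside} (ii).

For (i), translation invariance allows us to take $z=0$. We may assume that $|V-V'|\le c(\e)\jx^{-2}$ with $V'$ of finite support, since otherwise there is nothing to prove. Then (ii) applies, and Lemma \ref{outside} (i) gives $\Npp[\e,V]=N_{\mathrm{out}}\le|\supp V'|$.\hfill$\square$\smallskip

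No exponent $\beta<2$ can replace $2$ in (i). Indeed, $V=-\lambda\jx^{-\beta}$ produces infinitely many negative eigenvalues for every $\lambda>0$. To see this, test with bump functions on separated annuli of radius and width of order $L$. Their kinetic energy is $O(L^{-2})$, while their potential energy is of order $-\lambda L^{-\beta}$.

\begin{corollary}[Large Coupling]
Let $d\ge3$, let $\e$ be a nearest-neighbour dispersion, and let $|V|\le\jx^{-\beta}$ with $\beta>2$. Then $\Npp[\e,\lambda V]\le C\lambda^{d/\beta}$ for $\lambda\ge1$. If also $|V|\ge C^{-1}\jx^{-\beta}$, then $\Npp[\e,\lambda V]$ is of exact order $\lambda^{d/\beta}$ as $\lambda\to\infty$, whatever the signs of $V$.
\end{corollary}

\noindent\textit{Proof.} Since $\beta d/2>d$, we have $\sum_x\min\{1,\lambda\jx^{-\beta}\}^{d/2}\le C\lambda^{d/\beta}$. The lower bound follows from Lemma \ref{outside} (ii).\hfill$\square$

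\section{Appendix}\label{appendix}

\subsection{Proof of Lemma \ref{division}}

Let $g\in L^2(\R)$ be locally absolutely continuous, and let $W\ge0$ be a nondecreasing function of $|t|$. Then
\begin{equation}\label{hardy}
\|Wg\|\le2\|tWg'\| .
\end{equation}
Indeed, $W(t)|g(t)|\le\int_t^\infty W|g'|$ for $t>0$, and the classical Hardy inequality applies. The same holds for $t<0$.

We first localize in $p$, using Morse charts as in \cite{TT}. Let $F$ be a function on $\Gamma^*$ or $\R^d$, with inverse Fourier transform $u$, and let $j\in\{0,\nu\}$. Up to a factor $2$, the quantity $\|\jx^jwu\|^2$ equals
\[
\inf_{F=F_1+F_2}\big(\|F_1\|_{H^{j+m}}^2+N^{2m}\|F_2\|_{H^j}^2\big).
\]
Smooth cutoffs and smooth local changes of the variable $p$ are bounded on Sobolev spaces. Hence they are bounded in these weighted norms, uniformly in $N$.

By a partition of unity it therefore suffices to prove the estimate for $u\in L^2(\R^d)$ with compactly supported Fourier transform, in three cases:
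\begin{itemize}
\item $\f$ does not vanish on that support;
\item $\f=p_1$;
\item $\nu=2$ and $\f=Q$ is a nondegenerate quadratic form.
\end{itemize}
The form $Q$ is indefinite, because the only local extrema of $\e$ have the values $0$ and $\emax$.

The first case is immediate. Applying (\ref{hardy}) in $x_1$ gives
\begin{equation}\label{hardy1}
\|wu\|\le2\|x_1w\,\partial_1u\|,
\end{equation}
which settles the second. In the third case with $d=2$ we may take $Q=p_1p_2$. Then (\ref{hardy1}) and (\ref{hardy}) in $x_2$ give $\|wu\|\le4\|x_1x_2w\,\partial_1\partial_2u\|$, as required.

Now let $d\ge3$ and $Q(p)=p\cdot Jp$, where $J$ is diagonal with entries $\pm1$. Put $f\doteq Q(-i\nabla)u$. Let $n$ be a unit vector with $Q(n)=0$, so that $n$ and $Jn$ are orthonormal. If $p=\zeta n+\eta Jn+p'$ with $p'\perp n,Jn$, then $Q(p)=2\zeta\eta+Q(p')$. Let $t\doteq n\cdot x$, and denote by a tilde the Fourier transform in the variables orthogonal to $n$. For almost every $(\eta,p')$, the function
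\[
g(t)\doteq\mathrm{e}^{itQ(p')/(2\eta)}\,\eta\,\tilde u(t,\eta,p')
\]
lies in $L^2(\R)$ and satisfies $|g'|=|\tilde f|/2$. We apply (\ref{hardy}) with $W(t)\doteq|t|\min\{\langle t\rangle,N\}^m$. With $\hat x\doteq x/|x|$, we have
\[
|n\cdot\hat x|^{m+1}|x|w(x)\le W(n\cdot x)\le|x|w(x).
\]
Plancherel's theorem then gives
\begin{equation}\label{null}
\big\||n\cdot\hat x|^{m+1}|x|w\,(Jn\cdot\nabla u)\big\|\le\|\jx^2wf\| .
\end{equation}

The admissible vectors $n$ form a product of two spheres. Since $d\ge3$, each of its connected components is a real-analytic manifold that spans $\R^d$. A nonzero linear form thus vanishes only on a null subset. By compactness,
\[
\int|n\cdot\hat x|^{2m+2}|Jn\cdot\xi|^2\,\mathrm{d}n\ge C^{-1}|\xi|^2\qquad\text{for }|\hat x|=1,\ \xi\in\mathbb{C}^d .
\]
Integrating the square of (\ref{null}) over $n$ gives $\||x|w\nabla u\|\le C\|\jx^2wf\|$. Now (\ref{hardy1}) completes the proof.\hfill$\square$

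\subsection{Symbol Calculus}

We use the Weyl calculus for difference operators. A \textit{symbol} is a trigonometric polynomial $a(x,p)=\sum_na_n(x)\mathrm{e}^{in\cdot p}$ whose coefficients are smooth in the real variable $x$. Only degrees below an absolute constant occur. We put
\[
[\Op(a)u](x)\doteq\sum_na_n(x+n/2)\,u(x+n),
\]
and we omit $\Op$ if $a$ depends only on $x$ or only on $p$. These operators are applied to finitely supported functions whose support lies well inside the domain of the coefficients. Real symbols give symmetric operators. Direct substitution shows that $\Op(a)\Op(b)=\Op(a\#b)$, where
\[
a\#b=\sum_{n,n'}a_n(x-n'/2)\,b_{n'}(x+n/2)\,\mathrm{e}^{i(n+n')\cdot p}.
\]

Let $\varrho\ge1$ and $M,M'>0$ be functions of $x$ that change by bounded factors over bounded distances. We write $a\in S(M)$ if $|\partial_x^\beta a_n|\le C_\beta M\varrho^{-|\beta|}$ for all $\beta$. In that case $\|\Op(a)v\|\le C\|Mv\|$ and $|\langle v|\Op(a)v\rangle|\le C\|M^{1/2}v\|^2$.

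Put $\{a,b\}\doteq\partial_xa\cdot\partial_pb-\partial_pa\cdot\partial_xb$. Exchanging $a$ and $b$ reverses the shifts in $a\#b$. So Taylor's formula gives, for $a\in S(M)$ and $b\in S(M')$,
\begin{equation}\label{calc}
\begin{aligned}
a\#b&\in ab+S(MM'\varrho^{-1}),\\
\tfrac12(a\#b+b\#a)&\in ab+S(MM'\varrho^{-2}),\\
-i(a\#b-b\#a)&\in\{a,b\}+S(MM'\varrho^{-3}),\\
a\#b\#a&\in a^2b+S(M^2M'\varrho^{-2}).
\end{aligned}
\end{equation}
The last line follows from the others and the identity $2ABA=A^2B+BA^2-[A,[A,B]]$. For real $a,b$ we have
\begin{equation}\label{square}
\|\Op(a-ib)u\|^2=\|\Op(a)u\|^2+\|\Op(b)u\|^2-i\langle u|[\Op(a),\Op(b)]u\rangle .
\end{equation}
Finally, for a real weight $\phi$ let $\theta_j(x)\doteq\phi(x+e_j/2)-\phi(x-e_j/2)$. Then $\mathrm{e}^\phi\f\mathrm{e}^{-\phi}=\Op(R-iI)$ holds exactly, with
\begin{equation}\label{conj}
R\doteq\sum_jt_jc_j\cosh\theta_j-\mu,\qquad I\doteq\sum_jt_j\sigma_j\sinh\theta_j .
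\end{equation}

\subsection{Proof of Lemma \ref{carleman}}

We need an inequality between functions of $p$.

\begin{lemma}\label{positive}
Let $\Psi_k\doteq\sum_jt_j\sigma_j^2+2c_k\f$. There are $K,C<\infty$ such that, for $k=1,\dots,d$,
\[
\f^2+\sum_j\sigma_j^4+\sum_j\sigma_j^2(c_j-c_k)^2\le C(\Psi_k+K\f^2)\qquad\text{on }\Gamma^*.
\]
\end{lemma}

\noindent\textit{Proof.} Both sides are polynomials in $(c_1,\dots,c_d)\in[-1,1]^d$. Consider a vertex $\iota\in\{\pm1\}^d$ at which $\f=0$. Put $\delta_j\doteq1-\iota_jc_j\ge0$ and
\[
P_+\doteq\sum_{j:\,\iota_j=\iota_k}t_j\delta_j,\qquad P_-\doteq\sum_{j:\,\iota_j\ne\iota_k}t_j\delta_j .
\]
Then $\iota_k\f=P_--P_+$ and $\sigma_j^2=2\delta_j-\delta_j^2$. Hence
\[
\Psi_k=4P_-+O(|\delta|^2),\qquad|\delta|^2\le C(\f^2+P_-^2).
\]
Near the vertex it follows that $\Psi_k+K\f^2\ge2P_-+\f^2$ for large $K$. The left side of the claim is at most $C(P_-+|\delta|^2)$, so the claim holds there.

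On the compact complement of these neighbourhoods, $\Psi_k=\sum_jt_j\sigma_j^2>0$ wherever $\f=0$. So $\Psi_k+K\f^2>0$ on that set for large $K$.\hfill$\square$\smallskip

We now prove Lemma \ref{carleman}, using the calculus with $\varrho=r$ on $\{r\ge\Lambda/(2\alpha)\}$. We assume $\Lambda\ge\max\{18,16K\}$, and that $\Lambda$ is so large that all shifts of $\supp\psi$ occurring below stay in this region. \textit{All constants, including those in the symbol classes, are independent of $\alpha,\varepsilon,\Lambda,m,N$.}

\smallskip\noindent\textit{Step 1: The weights.} Put
\[
\theta\doteq\partial_r\phi,\qquad s\doteq r\theta,\qquad\kappa\doteq\frac m{m+\alpha r},\qquad\chi\doteq\frac{(r/N)^\varepsilon}{1+(r/N)^\varepsilon}.
\]
Then $s=\alpha\kappa r-3\chi$, and $\alpha\kappa r=(\frac1{\alpha r}+\frac1m)^{-1}\ge\Lambda/3$. Consequently,
\[
s\ge\Lambda/6,\qquad\tfrac12\alpha\kappa\le\theta\le\alpha\kappa,\qquad\Lambda/2\le r\le\gamma=r^2/s\le r^2,\qquad\gamma\theta^2=s .
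\]
We have $r\partial_r\kappa=-\kappa(1-\kappa)$ and $r\partial_r\chi=\varepsilon\chi(1-\chi)$. So $M\in S(M)$ whenever $M$ is a fixed power of $\kappa$, $1-\kappa$, $s$, $\theta$ or $\gamma$. Moreover,
\[
\tilde\kappa\doteq\frac{r\partial_rs}s\in\kappa+S\Big(\frac{\kappa+\varepsilon}s\Big),\qquad r\partial_r\gamma=(2-\tilde\kappa)\gamma .
\]
Let $\omega_j\doteq x_j/(\sqrt{t_j}\,r)$, so that $\sum_j\omega_j^2=1$ and $\partial_jr=\omega_j/\sqrt{t_j}$. Define
\[
q\doteq\sum_j\omega_j^2c_j,\qquad\Omega\doteq\sum_j\omega_j^2c_j^2-q^2=\frac12\sum_{j,k}\omega_j^2\omega_k^2(c_j-c_k)^2 .
\]
With $v\doteq\mathrm{e}^\phi\psi$ and $v_k\doteq\omega_kv$, we introduce the nonnegative quantities
\begin{align*}
\mathcal J&\doteq\|\gamma^{1/2}\mathrm{e}^\phi\f\psi\|^2,& B&\doteq\|\gamma^{1/2}\Op(R)v\|^2,\\
X&\doteq\sum_k\langle v_k|(\Psi_k+K\f^2)v_k\rangle,& Y&\doteq\sum_{j,k}\|\Op(\theta\omega_j\omega_k(c_j-c_k))v\|^2,\\
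Z&\doteq\|\kappa^{1/2}\theta v\|^2,& G&\doteq\|\gamma^{-1/2}v\|^2 .
\end{align*}
Errors will be bounded by
\[
\mathcal E\doteq\|\theta^2v\|^2+\|r^{-1}v\|^2+\|(\kappa+\varepsilon)^{1/2}\gamma^{-1/2}v\|^2 .
\]
Since $\theta^4\le\alpha^2\kappa\theta^2$, $r^{-2}=1/(s\gamma)$ and $\kappa/\gamma=\kappa\theta^2/s$,
\begin{equation}\label{error}
\mathcal E\le(\alpha^2+\varepsilon+6/\Lambda)(Z+G).
\end{equation}

\smallskip\noindent\textit{Step 2: The commutator.} We have $\theta_j\in\theta\omega_j/\sqrt{t_j}+S(\theta r^{-2})$. So (\ref{conj}) gives
\[
R\in\f+\tfrac12\theta^2q+S(\theta^4+r^{-2}),\qquad R\in\f+S(\theta^2).
\]
Define real symbols $a,b$ by $\Op(a)=\gamma^{1/2}\Op(R)\gamma^{1/2}$ and $\Op(b)=\gamma^{1/2}\Op(I)\gamma^{1/2}$. The product $\gamma(x+e_j/2)^{1/2}\gamma(x-e_j/2)^{1/2}$ lies in $\gamma+S(\gamma r^{-2})$. Therefore
\[
a\in\gamma\f+\tfrac12sq+S\big(\gamma(\theta^4+r^{-2})\big),\qquad b=\sum_j\big(x_j+g_j(x)\big)\sigma_j,
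\]
with $g_j\in S(r\theta^2+r^{-1})$. In particular $a\in S(\gamma)$ and $b\in S(r)$. Now $\mathcal J=\|\Op(a-ib)\gamma^{-1/2}v\|^2$, so (\ref{square}) and (\ref{calc}) give
\begin{equation}\label{start}
\mathcal J\ge B+\big\langle v\big|\Op(\gamma^{-1}\{a,b\})v\big\rangle-C\mathcal E .
\end{equation}

The bracket with $\sum_jx_j\sigma_j$ is the derivation $D\doteq\sum_j(x_jc_j\partial_{x_j}-\sigma_j\partial_{p_j})$. It satisfies
\[
Dr=rq,\qquad D\omega_j^2=2\omega_j^2(c_j-q),\qquad D\f=\sum_jt_j\sigma_j^2,\qquad Dq=2\Omega+\sum_j\omega_j^2\sigma_j^2 .
\]
Hence
\begin{align*}
\gamma^{-1}D\big(\gamma\f+\tfrac12sq\big)={}&\sum_k\omega_k^2\Psi_k+\theta^2(\Omega+\tilde\kappa q^2)\\
&-\tilde\kappa q\big(\f+\tfrac12\theta^2q\big)+\tfrac12\theta^2\sum_j\omega_j^2\sigma_j^2 .
\end{align*}
Next,
\[
\Big\{\gamma\f,\sum_jg_j\sigma_j\Big\}=\f\sum_j(\partial_j\gamma)g_jc_j+\gamma\sum_{j,k}t_j(\partial_jg_k)\sigma_j\sigma_k .
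\]
All other contributions to $\gamma^{-1}\{a,b\}$ lie in $S(\theta^4+r^{-2})$. We also use $\theta^2(\tilde\kappa-\kappa)\in S((\kappa+\varepsilon)/\gamma)$ and the identity
\[
\Omega+\kappa q^2=\tfrac12\Omega+\tfrac12\kappa+\tfrac12\big((1-\kappa)\Omega+\kappa q^2\big)-\tfrac12\kappa\sum_j\omega_j^2\sigma_j^2 .
\]
Altogether, $\gamma^{-1}\{a,b\}=T_1+T_2+T_3+T_4+T_5$, where
\begin{align*}
T_1&\doteq\sum_k\omega_k^2\Psi_k,\\
T_2&\doteq\tfrac12\theta^2\Omega+\tfrac12\kappa\theta^2+\tfrac12\theta^2\big((1-\kappa)\Omega+\kappa q^2\big),\\
T_3&\doteq-\tilde\kappa qR,\\
T_4&\doteq g_0\f+\sum_{j,k}g_{jk}\sigma_j\sigma_k\quad\text{with real }g_0,g_{jk}\in S(\theta^2+r^{-2}),\\
T_5&\in S\big(\theta^4+r^{-2}+(\kappa+\varepsilon)/\gamma\big).
\end{align*}

Write $\langle T\rangle\doteq\langle v|\Op(T)v\rangle$. We estimate each term by means of (\ref{calc}). First, $\langle T_1\rangle\ge X-K\sum_k\|\f v_k\|^2-C\mathcal E$, and
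\[
\sum_k\|\f v_k\|^2\le2\|\f v\|^2+C\mathcal E\le4\|\Op(R)v\|^2+C\mathcal E\le\frac8\Lambda B+C\mathcal E .
\]
Thus $\langle T_1\rangle\ge X-\frac12B-C\mathcal E$.

Each of the three summands of $T_2$ is a sum of squares of real symbols in $S(1)$. Discarding the third, we get $\langle T_2\rangle\ge\frac14Y+\frac12Z-C\mathcal E$.

Since $\tilde\kappa\in S(\kappa+\varepsilon)$,
\[
|\langle T_3\rangle|\le C\|(\kappa+\varepsilon)\gamma^{-1/2}v\|\,B^{1/2}+C\mathcal E\le\tfrac12B+C\mathcal E .
\]

For $T_4$, insert $\sum_l\omega_l^2=1$ and commute $\omega_l$ to the right. Lemma \ref{positive} then gives $\|\f v\|^2+\|\sigma_j\sigma_kv\|^2\le C(X+\mathcal E)$. Therefore
\[
|\langle T_4\rangle|\le C\mathcal E^{1/2}(X+\mathcal E)^{1/2}\le\tfrac12X+C\mathcal E .
\]

Finally, $|\langle T_5\rangle|\le C\mathcal E$. Inserting these bounds in (\ref{start}), we arrive at
\begin{equation}\label{XYZ}
X+Y+Z\le C(\mathcal J+\mathcal E).
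\end{equation}

\smallskip\noindent\textit{Step 3: An uncertainty principle.} We claim that
\begin{equation}\label{G}
G\le C(X+Y+\mathcal E).
\end{equation}
Fix $j,k$ and let $y\doteq(c_j-c_k)v_k$. By Lemma \ref{positive} and (\ref{calc}),
\[
\|\sigma_jy\|^2+\|\theta\omega_jy\|^2+\|r^{-1}y\|^2\le C(X+Y+\mathcal E).
\]
Consider the commutator of $x_j/\gamma=\sqrt{t_j}\,\theta\omega_j$ with $c_j\sigma_j$. Its expectation in $y$ has modulus at most $C\|\theta\omega_jy\|\|\sigma_jy\|$. After multiplication by $-i$, its symbol is, up to $S(r^{-2})$,
\[
\{x_j/\gamma,\,c_j\sigma_j\}=\gamma^{-1}\big(1-(2-\tilde\kappa)\omega_j^2\big)(1-2\sigma_j^2).
\]
We have $\gamma^{-1}\omega_j^2\le\theta^2\omega_j^2$. Also, $\Op(g\sigma_j^2)-\sigma_jg\sigma_j$ has its symbol in $S(r^{-2})$ for every $g=g(x)\in S(1)$. Isolating the term $\gamma^{-1}$, we obtain
\begin{equation}\label{y}
\|\gamma^{-1/2}y\|^2\le C\big(\|\sigma_jy\|^2+\|\theta\omega_jy\|^2+\|r^{-1}y\|^2\big)\le C(X+Y+\mathcal E).
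\end{equation}

The function $\sum_j(c_j-c_k)^2+\sum_j\sigma_j^4+\f^2$ has no zero on $\Gamma^*$. Indeed, at a zero all $c_j$ would equal $1$ or all would equal $-1$, and then $|\mu|=\tau$. By Plancherel's theorem,
\begin{align*}
\|\gamma^{-1/2}v_k\|^2\le{}&C\sum_j\|(c_j-c_k)\gamma^{-1/2}v_k\|^2\\
&+C\sum_j\|\sigma_j^2\gamma^{-1/2}v_k\|^2+C\|\f\gamma^{-1/2}v_k\|^2 .
\end{align*}
We commute $\gamma^{-1/2}\le1$ to the left, at the cost of $C\mathcal E$. The first sum is then bounded by (\ref{y}), and the other terms by Lemma \ref{positive}. Summing over $k$ proves (\ref{G}).

\smallskip\noindent\textit{Step 4: Conclusion.} By (\ref{error}), (\ref{XYZ}) and (\ref{G}),
\[
X+Z+G\le C\mathcal J+C(\alpha^2+\varepsilon+6/\Lambda)(Z+G).
\]
Fix $\alpha$, $\varepsilon$ and $1/\Lambda$ so small that the last term can be absorbed. Then $X+G\le C\mathcal J$. The bound on $G$ is (\ref{carl}) for $\nu=2$. If $E\notin\mathrm{Thr}(\e)$, then $\f^2+\sum_j\sigma_j^4$ has no zero. Lemma \ref{positive} then gives $\|v\|^2=\sum_k\|v_k\|^2\le CX$, which yields (\ref{carl}) for $\nu=1$.\hfill$\square$

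\subsection{Proof of Lemma \ref{local}}

We use the calculus with $\varrho=L$ and $\phi=\phi_L$. Then $\theta_j\in(\partial_j\varphi)(x/L)+S(L^{-2})$, and $R,I\in S(1)$. Let $v\doteq\mathrm{e}^{\phi_L}\psi$. For $L\ge K\ge1$, (\ref{square}) and (\ref{calc}) give
\[
L\|\mathrm{e}^{\phi_L}\f\psi\|^2\ge\big\langle v\big|\Op\big(K(R^2+I^2)+L\{R,I\}\big)v\big\rangle-CKL^{-2}\|v\|^2 .
\]
Differentiating (\ref{conj}), we find
\[
L\{R,I\}=\sum_{j,k}(\partial_j\partial_k\varphi)(x/L)\,t_jt_k\,\mathrm{Re}\big[\sinh(\theta_j+ip_j)\sinh(\theta_k-ip_k)\big]+O(L^{-2}).
\]
So, within bounded distance of $B_L$, the coefficients of the symbol $K(R^2+I^2)+L\{R,I\}$ differ by at most $CK(\eta+L^{-1})$ from those of
\[
K\Big|\sum_jt_j\cosh(\vartheta_j+ip_j)-\mu\Big|^2+\sum_{j,k}\partial_j\partial_k\varphi(y_0)\,\xi_j\overline{\xi_k}.
\]
This symbol is independent of $x$. By the hypothesis and compactness, it has a positive lower bound on $\Gamma^*$ for some fixed $K$. Plancherel's theorem gives the same lower bound for its operator. Choosing $\eta$ small and then $L$ large proves the lemma.\hfill$\square$

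\end{document}
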